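\documentclass[reqno]{amsart}
\usepackage{amsfonts}

\makeatletter
\def\th@plain{\slshape}
\makeatother

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\p}{_{\ge0}}
\newcommand{\m}{^{-1}}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ha}[2]{\langle #1;#2\rangle}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Stable classification of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
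A strong unit in a finitely presented cancellative hoop has finitely many discrete extremal states of each denominator. Panti and Ravotti averaged these states to obtain an invariant measure. We show that their numbers classify the unit up to stable conjugacy, where stabilizing means adjoining free generators to the hoop and adding them to the unit. More precisely, two units become conjugate, under an automorphism that respects the strata of the maximal spectrum, iff on each stratum they have the same number of discrete states of each denominator. No assumption is made on the units or on the singularities of the spectrum. For free hoops the invariant is a single rational function, and our second main result determines its range. As a consequence, two rational polytopes have the same Ehrhart quasipolynomial iff some iterated lattice pyramids over them have isomorphic MV-algebras.
\end{abstract}

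\keywords{cancellative hoop, lattice-ordered abelian group, MV-algebra, strong unit, Ehrhart series, $\Zbb$-homeomorphism.}
\thanks{\emph{2020 Math.~Subj.~Class.}: 06F20; 06D35; 52B20; 57Q05.}

\maketitle

\section{Introduction}

A \newword{cancellative hoop} is the positive cone of a lattice-ordered abelian group, with the operations of sum and truncated difference. An element $u$ of such a hoop $H$ is a \newword{unit} if every element lies below a multiple of $u$. The interval $\Gamma(H,u)=[0,u]$ is then an MV-algebra. Two units of $H$ give isomorphic MV-algebras precisely when they are \newword{conjugate}, that is, when some automorphism of $H$ maps one to the other. We refer to~\cite{mundici11} for background.

A \newword{discrete state of denominator} $b$ is a homomorphism $e$ from $H$ onto $b\m\Zbb\p$ with $e(u)=1$. We identify it with its kernel, a point of the maximal spectrum. Let $H$ be finitely presented. Panti and Ravotti~\cite{pantiravotti} proved that the Ces\`aro means of the discrete states converge to an automorphism-invariant state, and that the measures arising from different units are mutually absolutely continuous. They stress that this holds although the units may lie in different orbits. What the orbits are is a basic question of the theory. By Beynon's work~\cite{beynon77b}, $H$ itself is classified by the piecewise-linear (PL) type of its spectrum, so this question is the arithmetical part of the classification of finitely presented MV-algebras. Describing just one orbit, that of the unit which yields the free MV-algebra, is the first open problem in~\cite[\S5]{panti07}.

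We answer the question in stable form. Let $H[k]$ be the free product of $H$ with the free cancellative hoop on $y_1,\ldots,y_k$, and let
$$
u[k]=u+y_1+\cdots+y_k ,
$$
which is a unit of $H[k]$. Geometrically, we are taking $k$ lattice pyramids. We call $u$ and $v$ \newword{stably conjugate} if $u[k]$ and $v[k]$ are conjugate for some $k$. The spectrum of $H$ is a polyhedron, and decomposes into finitely many connected manifolds, its strata. Our first main result, Theorem~\ref{main}, says that $u$ and $v$ are stably conjugate, by an automorphism respecting the strata, iff every stratum contains the same number of discrete states of each denominator for $u$ as for $v$. Thus PL topology and counting classify all finitely presented MV-algebras up to stable isomorphism (Corollary~\ref{stableiso}). The theorem is false without stabilization, already in the free hoop on two generators (Example~\ref{example}).

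For free hoops the strata can be forgotten, and the counting data amount to one computable rational function. Our second main result, Theorem~\ref{free}, identifies the stable classes of units with an explicit set of rational functions. In particular, stable conjugacy is decidable in every free hoop of finite rank.

Busaniche, Cabrer and Mundici~\cite{bcm} translated the isomorphism problem into one about weighted simplicial complexes and stellar moves. The closest results on numerical invariants come from Ehrhart theory. Greenberg~\cite{greenberg} showed that lattice polygons with the same Ehrhart polynomial are related by a piecewise unimodular homeomorphism. Haase and McAllister~\cite{haasemcallister} asked whether rational polytopes with the same Ehrhart function are at least related by a piecewise unimodular bijection, not required to be continuous. For lattice polytopes this holds in dimension~$3$~\cite{ehs} and, by a recent preprint~\cite{ltt}, in all dimensions. For rational polygons it fails~\cite{turnerwu}. We prove that after taking pyramids it holds for all rational polytopes, and with a homeomorphism (Corollary~\ref{polytopes}).

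The proof runs as follows. After stabilization, decreasing a unit by a Schauder hat amounts to cutting the spectrum open and inserting the region below the graph of a hat. In \S\ref{sechats} we show that two sums of hats with the same generating series can stably be cut into the same pieces. In \S\ref{secmoving} and \S\ref{seclenses} we show that it does not matter where each piece is inserted. We borrow the simplicial wedge construction~\cite{provanbillera},~\cite{bbcg}, Beynon's rational approximation~\cite{beynon77a}, and the commutator device familiar from proofs of simplicity of homeomorphism groups~\cite{epstein}. Our piecewise-linear shears are close relatives of the mutations of~\cite{acgk}.

\section{Representations and strata}

By a \newword{cone} we mean a finite union of rational polyhedral cones in some $\Rbb^n$; it need not be convex. A map of cones is \newword{integral} if it is continuous and is given piecewise by finitely many integer matrices. An \newword{integral homeomorphism} is required to have an integral inverse. Let $H(X)$ be the hoop of nonnegative integral functions on $X$. Then $X\mapsto H(X)$ is a duality between cones and finitely presented cancellative hoops~\cite{beynon77b}. The free hoop $\Free_k$ corresponds to $\Rbb\p^k$, and $H(X)[k]=H(X\times\Rbb\p^k)$.

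A \newword{weighted cone} is a cone $X$ together with a unit $u$ of $H(X)$. Its \newword{section} is the compact rational polyhedron $\abs X=X\cap\set{u=1}$, which we identify with the maximal spectrum. A \newword{$\Zbb$-map} between rational polyhedra is a continuous piecewise-affine map with integer coefficients. The terms $\Zbb$-function, $\Zbb$-homeomorphism and $\Zbb$-embedding have the corresponding meaning, and on open subsets they are understood locally. Every rational polyhedron is $\Zbb$-homeomorphic to a section, and isomorphisms of weighted cones amount to $\Zbb$-homeomorphisms of sections. The \newword{product} $XX'$ of two weighted cones is $X\times X'$ with the sum of the two units; its section is the join of $\abs X$ and $\abs{X'}$.

For a subset $Y$ of $X$ which is invariant under positive scalars, put
$$
E(Y,u)=\sum_{x\in Y\cap\Zbb^n}q^{u(x)}.
$$
We omit $u$ when it is understood. The discrete states of denominator $b$ correspond to the primitive integer points at which $u=b$~\cite[Lemma~2.3]{pantiravotti}. If $n_b$ of them lie in $Y$, then $E(Y\setminus\set0)=\sum_b n_bq^b/(1-q^b)$. So the series and the numbers $n_b$ determine each other.

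A fan is \newword{regular} if each of its cones is generated by part of a basis of $\Zbb^n$. These generators are the \newword{vertices} of the fan, and $u(p)$ is the \newword{weight} of the vertex $p$. Every cone carries a regular fan in which finitely many given subcones are subfans and finitely many given integral functions are linear on each cone~\cite{ewald}; the unit is always assumed to be among the latter. The \newword{Schauder hat} $x_p$ is the function, linear on each cone, which is $1$ at $p$ and $0$ at the other vertices.

We often use the following fact. Given a $\Zbb$-function $g\ge0$ and an open cover of its support, we can write $g$ as a finite sum of nonnegative $\Zbb$-functions, each supported in a member of the cover. Indeed, $g$ is dominated by such a sum, and the Riesz decomposition property applies.

Let $R_a$ be the half-line whose vertex has weight $a$, and let $R_{a,b}$ be the line whose two vertices have weights $a,b$. Let $O_m=R_1^m$, and let $B_m$ be the boundary of this orthant; thus $B_1=\set0$. The map $x\mapsto\bigl(\min_ix_i,\;x-(\min_ix_i)(1,\ldots,1)\bigr)$ gives isomorphisms
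\begin{equation}\label{eq1}
R_aR_b\simeq R_{a+b}R_{a,b},\qquad O_m\simeq R_mB_m.
\end{equation}
Taking the boundary of $O_{a+b}\simeq R_aR_bB_aB_b$ we get
\begin{equation}\label{eq2}
B_{a+b}\simeq R_{a,b}B_aB_b.
\end{equation}
We write $\Scal$ for the monoid of finite products of lines $R_{a,b}$, up to isomorphism. By~\eqref{eq2}, it contains every $B_m$.

A weighted cone is \newword{plain} if, up to isomorphism, it has a regular fan all of whose weights are $1$; we call this a \newword{plain fan}. Products of plain cones are plain.

\begin{lemma}\label{wedge}
Let $X$ be a weighted cone with a regular fan. There is a product $S$ of cones $B_m$ such that $XS$ has a plain fan in which $\sigma\times S$ is a subfan, for each cone $\sigma$ of the given fan. One $S$ can be chosen for finitely many $X$.
\end{lemma}
\begin{proof}
The Schauder hats embed $X$ in $\prod_pR_{u(p)}$ as a union of coordinate faces. Let $S=\prod_pB_{u(p)}$. By~\eqref{eq1}, $XS$ embeds in the orthant $\prod_pO_{u(p)}$. The image of $\sigma\times S$ is $\prod_{p\in\sigma}O_{u(p)}\times\prod_{p\notin\sigma}B_{u(p)}$, which is again a union of coordinate faces. For the last statement, multiply the various $S$ together.
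\end{proof}

The plain fan so obtained is the iterated simplicial wedge of~\cite{bbcg}.

\begin{definition}
A \newword{stratification} of a compact polyhedron is a finite partition into connected sets, the \newword{strata}, each a union of open simplexes of some triangulation, with the following property. Every point of a stratum $\Sigma$ has a neighborhood PL homeomorphic to $\Rbb^d\times C$, with $C$ an open cone over a polyhedron, in which $\Sigma$ corresponds to $\Rbb^d\times\set{\text{apex}}$ and every stratum corresponds to a set of the form $\Rbb^d\times C'$. A stratification of a cone $X$ is a partition of $X\setminus\set0$, into unions of relatively open cones of a rational fan, that induces a stratification of a section.
\end{definition}

The choice of the section is irrelevant, since two sections are simplicially isomorphic along a common regular fan. Every polyhedron has an \newword{intrinsic stratification}, which is preserved by all PL homeomorphisms and is compatible with all triangulations~\cite{akin}. For a PL manifold, its strata are the components of the interior and of the boundary. If $X$ is stratified and $S\in\Scal$, we stratify $X\times S$ by the sets $\Sigma\times S$ and the components of $\set0\times(S\setminus\set0)$. We use standard PL topology~\cite{rourkesan} freely.

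We need a relative form of Beynon's theorem.

\begin{lemma}\label{beynon}
Let $h:\abs X\to\abs{X'}$ be a PL homeomorphism that maps strata onto strata and is a $\Zbb$-embedding on $\abs Y$, for a subcone $Y$ of $X$. Then some integral homeomorphism $X\to X'$ agrees with $h$ on $\abs Y$ and induces the same bijection of strata.
\end{lemma}
\begin{proof}
Fix rational triangulations compatible with the strata, with $\abs Y$ and its image, and with the affine pieces of $h$ on $\abs Y$. Choose subdivisions on which $h$ is simplicial. For each vertex $p$, move the pair $(p,hp)$ to a nearby rational point of the least rational affine subspace containing it. Each vertex stays in its open simplex of the fixed triangulations, so we get subdivisions again~\cite{beynon77a}, and $h$ does not change on $\abs Y$. We now have two combinatorially isomorphic rational simplicial fans.

Make the first fan regular by stellar subdivisions. Subdivide the second correspondingly, using $h$ for the centers that lie in $Y$. The cones of the second fan that lie in the image of $Y$ are now regular. Next, make the second fan regular by stellar subdivisions centered in the relative interiors of nonregular cones. Each time, subdivide the corresponding cone of the first fan at the sum of its vertices; this preserves regularity and does not affect $Y$. In the end both fans are regular, and the bijection between their vertices extends to the required map.
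\end{proof}

In particular, a cone whose section is a PL sphere, or a PL ball, is integrally homeomorphic to some $\Rbb^n$, or to some $\Rbb\p^n$. We call such weighted cones \newword{spheres} and \newword{balls}. The cone $\set0$ counts as a sphere.

\begin{lemma}\label{local}
Let $X$ have a plain fan, let $y\in\abs X$, and let $p$ be a vertex of the least cone of the fan containing $y$.
\begin{itemize}
\item[(i)] For every weighted cone $(W,w)$, the map $(z,t)\mapsto(z-w(t)p,\,t)$ is a $\Zbb$-homeomorphism from a neighborhood of $(y,0)$ in $\abs X\times W$ onto a neighborhood of $y$ in $\abs{XW}$. It keeps $z$ in its relatively open cone.
\item[(ii)] If $\abs X$ is a $d$-dimensional PL manifold near $y$, then $y$ has a neighborhood $\Zbb$-homeomorphic to an open subset of $\Rbb^d$, or of $\Rbb\p\times\Rbb^{d-1}$ when $y$ is a boundary point.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), the inverse is $(z,t)\mapsto(z+w(t)p,\,t)$. In (ii), the star of the least cone containing $y$ has the form $O_jL$, where $L$ is a sphere or a ball. Apply (i) to $O_j$ and $W=L$, and then Lemma~\ref{beynon} to $L$.
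\end{proof}

\begin{example}\label{example}
Divide $\Rbb\p^2$ into four regular cones. Give the five vertices, in order, the weights $1,1,3,1,1$, or else $1,1,1,3,1$. We obtain two units of $\Free_2$ with the same series on each stratum. For both of them the points of denominator $1$ cut the spectrum into three arcs, exactly one of which has no point of denominator $2$. It is the middle arc for the first unit, and an outer arc for the second. Hence the two units are not conjugate.
\end{example}

\section{Sums of hats}\label{sechats}

Let $L$ be a sphere. The \newword{hat} $\ha aL$ is the first coordinate function on the weighted cone $R_aL$, taken up to isomorphism. We also call a hat any function which is isomorphic to some $\ha aL$ when restricted to its closed support. A nonnegative integral function on $R_aL$ that vanishes on the boundary is a sum of hats, namely of Schauder hats at interior vertices.

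We \newword{refine} a formal sum of hats by replacing each term with hats that add up to it. By the previous remark and the Riesz decomposition property, any two refinements of a sum have a common refinement. So having a common refinement is a congruence on formal sums; let $\Hcal$ be the quotient monoid. The monoid $\Scal$ acts on $\Hcal$ by $S\ha aL=\ha a{LS}$. The \newword{series} of a hat $g$ is the sum of $g(x)q^{u(x)}$ over all integer points, that is,
$$
\varepsilon\ha aL=\frac{q^a}{(1-q^a)^2}\,E(L).
$$
It is additive on $\Hcal$, and $\varepsilon(S\alpha)=E(S)\varepsilon(\alpha)$.

\begin{lemma}\label{raise}
Let $p$ be a vertex of weight $b$ in a regular fan on the sphere $L$. Let $L_p$ be its link, and let $L'$ be obtained from $L$ by giving $p$ the weight $b+1$. Then, in $\Hcal$,
\begin{align*}
\ha1L&=\ha1{L'}+\ha{b+1}{R_{1,b}L_p},\\
R_{1,a-1}\ha aL&=R_{1,a-1}\ha a{L'}+\ha{a+b}{R_{a-1,b+1}R_{a,b}L_p}\qquad(a\ge2).
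\end{align*}
\end{lemma}
\begin{proof}
Let $x=x_p$, and let $y$ be the coordinate of $R_1$. The substitution $y'=y-x$ identifies the subset $\set{y\ge x}$ of $R_1L$ with $R_1L'$. By~\eqref{eq1}, the first identity is therefore the decomposition $y=(y-x)^++\min(x,y)$.

For $a\ge2$, the left-hand side is the function $\min(y,z)$ on $R_1R_{a-1}L$, and
$$
\min(y,z)=\min\bigl((y-x)^+,z\bigr)+\min(x,\,y,\,z,\,x+z-y)^+ .
$$
The first summand is $R_{1,a-1}\ha a{L'}$. The support of the second is the product of $L_p$ with a cone over a quadrilateral. In the coordinates $(x,y,z)$, and in cyclic order, this cone has the vertices $(0,0,1)$, $(1,0,0)$, $(1,1,0)$, $(0,1,1)$, of weights $a-1,b,b+1,a$. Subdividing it at $(1,1,1)$, of weight $a+b$, gives a regular fan. The second summand is the Schauder hat of the new vertex.
\end{proof}

\begin{lemma}\label{hats}
Let $\alpha,\beta$ be sums of hats, all of the same dimension. If $\varepsilon(\alpha)=\varepsilon(\beta)$, then $S\alpha$ and $S\beta$ have a common refinement for some $S\in\Scal$.
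\end{lemma}
\begin{proof}
We invert the action of $\Scal$ on $\Hcal$, and show that $\alpha=\beta$ in the resulting monoid. We may divide by elements of $\Scal$, but we may not subtract. By~\eqref{eq2} we have $R_{a,b}=B_{a+b}/(B_aB_b)$. Put $\zeta_a=\ha a{B_aB_a}$.

We first show, by induction on $n=\dim L$, that $\ha aL$ is a sum of terms $\gamma\zeta_{a'}$, with $\gamma$ a Laurent monomial in the $B_m$'s. This is clear if $L\in\Scal$, and hence if $n=0$. In general, identify $L$ with $\Rbb^n$ and choose a regular fan that refines the orthants. For large $c$ the unit of $L$ is at most $c\sum_i\abs{x_i}$. So we can pass from $L$ to $R_{c,c}^n\in\Scal$ by repeatedly raising one weight by $1$. By Lemma~\ref{raise}, each step splits off a monomial times a hat $\ha{a'}{L_p}$, to which the inductive hypothesis applies.

Next we claim that, for all $a,b,c,r\ge1$,
\begin{equation}\label{eq3}
B_{b+r}B_{b+c}\,\zeta_a=B_{b+r+c}B_b\,\zeta_a+B_rB_c\,\zeta_{a+b}.
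\end{equation}
For $L=R_{b,r}$, both identities of Lemma~\ref{raise} reduce to
$$
R_{b,r}\,\zeta_a=R_{b+1,r}\,\zeta_a+(B_bB_{b+1})\m\zeta_{a+b},
$$
which is the case $c=1$. Let $c\ge2$. We apply~\eqref{eq3} with $(b,c,r)$ replaced in turn by $(b,1,r)$, $(b+1,c-1,r)$ and $(1,c-1,b)$, and obtain
\begin{align*}
B_{b+1}B_{b+r}B_{b+c}\,\zeta_a
&=B_bB_{b+r+1}B_{b+c}\,\zeta_a+B_rB_{b+c}\,\zeta_{a+b}\\
&=B_bB_{b+r+c}B_{b+1}\,\zeta_a+B_r\bigl(B_bB_{c-1}\,\zeta_{a+b+1}+B_{b+c}\,\zeta_{a+b}\bigr)\\
&=B_bB_{b+r+c}B_{b+1}\,\zeta_a+B_rB_{b+1}B_c\,\zeta_{a+b}.
\end{align*}
Dividing by $B_{b+1}$ proves~\eqref{eq3} by induction on $c$.

The case $b=1$ of~\eqref{eq3} is the Clebsch--Gordan rule
$$
B_{r+1}B_{c+1}\,\zeta_a=B_{r+c+1}\,\zeta_a+B_rB_c\,\zeta_{a+1}.
$$
Multiply $\alpha$ and $\beta$ by a common denominator, and apply this rule repeatedly. Both become sums of terms $B_m\zeta_a$, in which $2a+m$ is fixed by the dimension. The series of $B_m\zeta_a$ begins with $q^a$, so these series are linearly independent. Hence the two sums have the same terms.
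\end{proof}

\section{Moving irrational points}\label{secmoving}

Let $d\ge3$ and $G=\SL_d\Zbb\ltimes\Zbb^d$. A \newword{box} is a product of intervals with rational endpoints. A point of $\Rbb^d$ is \newword{irrational} if one of its coordinates $\theta$ is. Its $G$-orbit is then dense, because $\Zbb+\theta\Zbb$ is dense in $\Rbb$.

\begin{lemma}\label{box}
Let $Q\subseteq\Rbb^d$ be an open box, $p\in Q$ an irrational point, and $\gamma\in G$ with $\gamma p\in Q$. Then $\gamma$ agrees near $p$ with a $\Zbb$-homeomorphism of $Q$ having compact support.
\end{lemma}
\begin{proof}
(a) Suppose that $p_l$ is irrational, and that $\gamma$ only changes one coordinate $x_i$, with $i\ne l$, by adding to it an integer affine function $f$ of the others. Choose $j\ne i,l$ and a small $\epsilon>0$. Let $b$ be a $\Zbb$-function of $(x_i,x_l)$ such that $0\le b\le\epsilon$, $b(p)>0$, and $b=0$ where $\abs{x_i-p_i}\ge\epsilon$. For example, take the minimum of a bump in $x_i$ and of the Schauder hat on a short Farey interval around $p_l$. Let $\tau$ add $b$ to $x_j$.

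Let $\delta<\min(\epsilon,b(p))$ be small. Let $b'\ge0$ be a $\Zbb$-function of the coordinates other than $x_i$, supported within $\delta$ of $p$ in those coordinates, with $b'(p)>\abs{f(p)}$. Let $\sigma$ add $\max(-b',\min(f,b'))$ to $x_i$, and put $\Phi=\sigma\tau\m\sigma\m\tau$.

Since $\tau$ moves $p$ off the support of $\sigma$, we have $\Phi=\sigma=\gamma$ near $p$. The expression $\Phi=\sigma\cdot(\tau\m\sigma\m\tau)$ shows that, on the support of $\Phi$, the coordinates other than $x_i$ are within $2\epsilon$ of those of $p$. The expression $\Phi=(\sigma\tau\m\sigma\m)\cdot\tau$ shows that $x_i$ is within $2\epsilon$ of the interval from $p_i$ to $p_i+f(p)$. So the support is a compact subset of $Q$.

(b) Suppose that $p_l$ is irrational and that $\gamma$ does not change $x_l$. Write the linear action of $\gamma$ on the other coordinates as a product of elementary matrices. Correct each factor by a term $mx_l+m'$ in the coordinate that it changes, so that the successive images of $p$ stay in $Q$. What is left of $\gamma$ adds such a term to each coordinate other than $x_l$. As $Q$ is a box, this can be done inside $Q$ one coordinate at a time. All of these steps are covered by (a).

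(c) In general, call a \newword{frame} an element $F=(f_1,\ldots,f_d)$ of $G$ with $Fp\in Q$. Call $F$ and $F'$ equivalent if our statement holds for $F'F\m$ at $Fp$. By (b), two frames are equivalent if they share, in the same position, an entry which is irrational at $p$. We must show that any two frames are equivalent. By (a), we may assume that their last entries $f,f'$ are irrational at $p$. The linear parts of $f,f'$ lie in a direct summand of rank $2$ of the dual lattice; let $e$ belong to a basis of a complement. Choose $e'=e+mf+m'$ so that $e'(p)$ is irrational and lies in the first side of $Q$. Then there are frames $(e',\ldots,f)$ and $(e',\ldots,f')$. Indeed, we can complete each pair to a basis, fix the determinant by a sign in a middle entry, and adjust the middle entries by constants and multiples of the last one. These two frames connect the given ones.
\end{proof}

An open subset $U$ of a rational polyhedron is \newword{standard} if it is covered by \newword{charts}, namely open $\Zbb$-embeddings of open boxes of $\Rbb^d$. A \newword{move} of a PL $d$-manifold is a PL homeomorphism that is the identity outside a PL $d$-ball.

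\begin{lemma}\label{germs}
Let $U$ be connected and standard, and let $\iota,\iota'$ be charts defined near the irrational point $p$. If $U$ is orientable, assume that they induce the same orientation. Then $\Phi\iota=\iota'$ near $p$, for some $\Zbb$-homeomorphism $\Phi$ which is a product of moves of $U$.
\end{lemma}
\begin{proof}
Call two germs at $p$ equivalent if they are related by such a $\Phi$. Given a chart $\kappa$, the germs $\kappa\gamma$, with $\gamma\in G$ and $\gamma p$ in the domain of $\kappa$, are all equivalent by Lemma~\ref{box}. So each chart determines a class. Where two charts overlap with the same orientation, the transition map agrees on some open set with an element of $G$. By the density of $Gp$, they determine the same class. The class is therefore locally constant on the orientation cover of $U$, which proves our claim.
\end{proof}

\section{Lenses}\label{seclenses}

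Gluing two rational polyhedra along a $\Zbb$-homeomorphism between rational subpolyhedra gives a rational polyhedron. To see this, extend the homeomorphism and its inverse to $\Zbb$-maps $\varphi,\varphi'$ into the ambient spaces, choose $\Zbb$-functions $\delta,\delta'$ having the two subpolyhedra as zero sets, and use the embeddings $(x,\varphi x,\delta x,0)$ and $(\varphi'x',x',0,\delta'x')$.

\begin{definition}
Let $g\ge0$ be a $\Zbb$-function on a rational polyhedron $K$, and let $I=[r,r']$ be a rational interval. Let $\iota:K\times I\to N$ be a $\Zbb$-embedding into a rational polyhedron such that $\iota\bigl(\set{g>0}\times(r,r')\bigr)$ is open. We \newword{insert the lens} $g$ along $\iota$ by replacing the cylinder $\iota(K\times I)$ with
$$
\set{(z,x):z\in K,\ r\le x\le r'+g(z)}.
$$
This set is attached by $\iota$ along its bottom and over $\set{g=0}$, and by $(z,r'+g(z))\mapsto\iota(z,r')$ along its top. We denote the result by $N+_\iota g$.
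\end{definition}

The construction has the following properties.
\begin{itemize}
\item[(L1)] We may replace $I$ by a subinterval. If $g=\sum g_j$, we may equally well insert the $g_j$'s along disjoint subintervals. In both cases the result only changes by a $\Zbb$-homeomorphism that slides points along the segments $\set z\times I$.
\item[(L2)] There is a PL homeomorphism $N+_\iota g\to N$ which is the identity outside the cylinder. To get it, triangulate $K$ so that $g$ is affine on each simplex, and triangulate the long and the short prisms according to the same ordering of the vertices. Each long prism is then mapped onto the corresponding short one.
\item[(L3)] Suppose that $K=[s_0,s_0+2\eta]\times K_0$. Suppose also that, for some open subset $V$ of $K_0$, the support of $g$ lies in $[s_0,s_0+2\eta)\times V$ and $\iota$ is an open map on $(s_0,s_0+2\eta)\times V\times(r,r')$. Given an irrational $\theta\in I$, let $f\ge0$ be a small $\Zbb$-function on $I$ that vanishes on a subinterval and is positive at $\theta$. After shortening the first factor of $K$, put
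$$
\iota'(s,z,x)=\iota(s+f(x),z,x).
$$
Since $\iota'=\iota$ on a subinterval, by (L1) we may insert $g$ along $\iota'$, on a short interval around $\theta$. There $\iota'$ extends to values $s<s_0$, and is an open embedding near the support of $g$. We call this \newword{pushing off}.
\end{itemize}

For the rest of this section, $X$ is a stratified cone, $Y$ is a subcone such that $Y\setminus\set0$ is a union of strata, and $\Sigma$ is a stratum which is open in $Y$. Let $T\in\Scal$. Let $P$ be a section of $X\times T$, and let $P_Y\supseteq\Omega$ be its parts lying in $Y\times T$ and in $\Sigma\times T$. We assume $d=\dim\Omega\ge3$. If $\Omega$ is orientable we orient it; otherwise, all conditions on orientations are to be ignored.

A \newword{structure} is a rational polyhedron $M$ with a PL homeomorphism onto $P_Y$, its \newword{marking}; we use the marking to regard $\Omega$ as a subset of $M$. We call $M$ standard if this subset is. We write $M\sim M'$ if there is a $\Zbb$-homeomorphism $M\to M'$ which, read in $P_Y$, preserves the orientation of $\Omega$ and extends to a PL homeomorphism of $P$ that maps each stratum onto itself.

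Every move of $\Omega$ has such an extension. Indeed, by the Alexander trick it is isotopic to the identity with compact support. By~\cite{hudsonzeeman}, a homeomorphism with this property is a product of moves, each supported in a member of any given open cover. So we may assume that our move lives in a neighborhood $\Rbb^d\times C$. If $F_t$ is its Alexander isotopy, with $F_0$ the identity, we extend it by $(x,c)\mapsto(F_{t(c)}x,c)$, where $t:C\to[0,1]$ is PL, has compact support, and is $1$ at the apex.

Fix an irrational number $\theta$. A \newword{load} is a $\Zbb$-function $g\ge0$ on a closed box $K\subseteq\Rbb^{d-1}$ that vanishes on $\partial K$, and whose support meets $\partial K$ at most in the relative interior of one facet. A \newword{site} for it in $M$ is an orientation-preserving $\Zbb$-embedding $\iota:K\times I\to\Omega$ with $\theta\in I$. We mark $M+_\iota g$ by (L2). Since the cylinder is a ball, different choices differ by a move. For the same reason, (L1) and (L3) produce equivalent structures. If $M$ is standard then so is $M+_\iota g$, because after pushing off the long cylinder has a neighborhood which is an open subset of $\Rbb^d$.

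A \newword{slice} is an orientation-preserving chart defined near $Q\times\set\theta$, for a closed box $Q\subseteq\Rbb^{d-1}$. By the density of irrational orbits, every nonempty open subset of a standard $\Omega$ contains a slice. Every load whose box is small enough has a site in a given slice, of the form $(z,x)\mapsto(z+mx+m',x)$ with $m,m'\in\Zbb^{d-1}$. If we insert the load along a subinterval that misses $\theta$, then the slice is still available afterwards, with the same $Q$.

\begin{lemma}\label{transport}
If $M$ is standard, the class of $M+_\iota g$ does not depend on the site $\iota$.
\end{lemma}
\begin{proof}
Let $\iota,\iota'$ be two sites, and assume first that their images are disjoint. Pushing both off with the same $f$, we may assume that they extend to charts near $K\times I$. Choose a rational $c$ in the interior of $I$, and let $U$ be $\Omega$ minus the two flat disks $\iota(K\times\set c)$ and $\iota'(K\times\set c)$. Then $U$ is connected, and it is nonorientable if $\Omega$ is.

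Apply Lemma~\ref{germs} in $U$ to each point $(z,\theta)$ with $z\in K$. By compactness we can write $g=g_1+\cdots+g_n$, and find $\Phi_1,\ldots,\Phi_n$ and an interval $J\ni\theta$ such that $\Phi_j\iota=\iota'$ on the product of the support of $g_j$ with $J$. If $J_0$ is a short interval around $c$, all the $\Phi_j$'s are the identity on $\iota(K\times J_0)\cup\iota'(K\times J_0)$.

Let $M_j$ be obtained by inserting $g_1+\cdots+g_j$ along $\iota'$ and $g_{j+1}+\cdots+g_n$ along $\iota$, both on $J_0$. In $M_{j-1}$, slide $g_j$ from $J_0$ to $J$ by (L1). Carry it from $\iota$ to $\iota'$ by $\Phi_j$, which does not disturb the other lenses, and slide it back to $J_0$. This shows that $M_{j-1}\sim M_j$. Hence $M+_\iota g\sim M_0\sim M_n\sim M+_{\iota'}g$.

In the general case, shorten $I$ so that some slice is disjoint from both images. Write $g$ as a sum of loads $g_j$ that have sites in this slice, and assign to them disjoint subintervals $I_j$ on which all the sites are defined. The case already treated holds for any irrational number in place of $\theta$, in particular for one in $I_j$. So we can move the $g_j$'s into the slice one at a time, regarding the others as inserted. The outcome is the same whether we start from $\iota$ or from $\iota'$.
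\end{proof}

Let $h$ be a \newword{plain hat} of dimension $d-1$, that is, one whose domain $D=\abs{R_aL}$ has dimension $d-1$ and is the section of a plain cone. Orient $D$. A \newword{splitting} of $h$ is an expression of $h$ as a sum of loads whose boxes are $\Zbb$-embedded in $D$, preserving orientation. By Lemma~\ref{local}(ii), $h$ has arbitrarily fine splittings in which each box is a neighborhood, in $D$, of the support of its load; we call these \newword{proper}. For a standard $M$, we let $M+h$ be the result of inserting in succession, at any sites, the loads of a splitting. Sites exist if the splitting is fine enough.

\begin{lemma}\label{action}
The class of $M+h$ depends only on $h$ and on the class of $M$. Moreover:
\begin{itemize}
\item[(i)] $M+h+h'\sim M+h'+h$;
\item[(ii)] if $h$ is the sum of the plain hats $h_1,\ldots,h_n$, with the induced orientations, then $M+h\sim M+h_1+\cdots+h_n$;
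\item[(iii)] if $L$ has a factor $R_{1,1}$, the orientation of $h$ is irrelevant.
\end{itemize}
\end{lemma}
\begin{proof}
Equivalences carry sites to sites. So, by Lemma~\ref{transport}, inserting a load is a well-defined operation on the classes in which a site exists. Suppose that a load is a sum of loads whose boxes are embedded in its own. Then inserting it is equivalent to inserting the summands in succession: restrict its site, and use each time a subinterval that misses $\theta$. Thus any finite sequence of loads can be replaced by a sequence of loads so small that each has a site in both of two disjoint slices of $M$. These slices survive all the insertions. Using one slice for each of two consecutive loads, we see that the order is irrelevant. This gives (i).

Now compare an arbitrary splitting $h=\sum g_i$ with a proper one $h=\sum g'_j$. By the Riesz decomposition property there are $g_{ij}\ge0$ with $\sum_jg_{ij}=g_i$ and $\sum_ig_{ij}=g'_j$. Write $g_{ij}$ as a sum of loads on small subboxes of the box of $g_i$. By properness, these subboxes may be taken inside the box of $g'_j$ as well. Hence the two splittings give the same class. Statement (ii) follows, because splittings of the $h_i$'s together form a splitting of $h$. For (iii), reflect the factor $R_{1,1}$.
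\end{proof}

Fix a regular fan on $X$ compatible with the strata. For any two choices of weights on its vertices, the sections of $X\times T$ are simplicially isomorphic. So each choice of weights determines a structure $\abs{YT}$.

\begin{lemma}\label{weight}
Let $p\in\Sigma$ be a vertex, with link $L$ in $X$ and $L_Y$ in $Y$. Let $X_a\supseteq Y_a$ and $X_{a+1}\supseteq Y_{a+1}$ be given by two choices of weights that differ only at $p$, where they are $a$ and $a+1$. Let $T=R_{1,a}S$. Then
\begin{equation}\label{eq4}
E(Y_aT)=E(Y_{a+1}T)+\varepsilon\ha a{L_YS}.
\end{equation}
Assume in addition that $Y_{a+1}T$ is plain, and that $R_aLS$ has a plain fan in which $\sigma\times S$ is a subfan for each cone $\sigma$ of $R_aL$. Then, for all small enough $\theta>0$ and a suitable orientation of the hat,
$$
\abs{Y_aT}\sim\abs{Y_{a+1}T}+\ha a{L_YS}.
$$
\end{lemma}
\begin{proof}
Note that $L_Y$ is a sphere, since $p\in\Sigma$. Let $e,e'$ be the vertices of $R_{1,a}$, of weights $1,a$. The cones $X_aT$ and $X_{a+1}T$ differ only in the product of $LS$ with the half-plane spanned by $e,p,e'$. In $X_{a+1}T$ this half-plane is, by~\eqref{eq1}, a single quadrant $R_1R_a$ with vertices $e,e'$. In $X_aT$ it consists of a quadrant $R_1R_a$, with vertices $e,p$, followed by a quadrant $R_aR_a$, with vertices $p,e'$.

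Put $F=\abs{R_1R_aLS}$. Let $D=\abs{R_aLS}$ be its face opposite to $e$, let $D_Y=\abs{R_aL_YS}$, and let $g$ be the $R_a$-coordinate on $D$. We have
$$
\abs{R_aR_aLS}\simeq\set{(z,x):z\in D,\ 0\le x\le g(z)}.
$$
For a $\Zbb$-function $0\le f\le g$, let $N_f$ be obtained from $\abs{X_{a+1}T}$ by detaching $F$ along $D$ and interposing the region $\set{0\le x\le f(z)}$, with $x=0$ on the side of $F$. Then $N_0=\abs{X_{a+1}T}$ and $N_g=\abs{X_aT}$, which gives~\eqref{eq4}.

We label the points of $N_f$ with strata. A point $(z,x)$ with $0\le x<f(z)$ takes the stratum of the points of $F$ that lie strictly between $z$ and $e$; all other points keep their stratum. On $N_0$ and on $N_g$ this is the given stratification. Note that, if a point of $F$ has positive $R_1$- and $R_a$-coordinates, its label depends only on the relatively open cone of $L$ that contains its $L$-component. Such a point lies in $\Omega$ if that component is in $L_Y$, and outside $P_Y$ otherwise.

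By Lemma~\ref{local}(i), each $y\in D$ has a neighborhood $K$ in $D$ with a collar $\iota:K\times[0,\eta]\to F$ that misses $e$. If $g(y)>0$ we take $K\subseteq\set{g>0}$. If $g(y)=0$, the same lemma lets us take $K=[0,2\eta]\times K_0$, with $K_0$ a neighborhood of $y$ in $\abs{LS}$. If $y\notin D_Y$ we let $K$ miss $D_Y$; otherwise, by Lemma~\ref{local}(ii), we let $K\cap D_Y$ be a box. Write $g=g_1+\cdots+g_n$, with each $g_j$ supported in the interior of such a $K$. Take $\theta$ smaller than the finitely many $\eta$'s involved, and put $f_j=g_1+\cdots+g_j$.

Each $N_f$ contains $F$, and $N_{f_j}$ is obtained from $N_{f_{j-1}}$ by inserting $g_j$ along its collar. Slide this lens to a short interval around $\theta$, pushing it off if $g(y)=0$. The whole cylinder now has positive $R_1$- and $R_a$-coordinates. By the last clause of Lemma~\ref{local}(i) and our assumption on the plain fan, the $L$-component stays in one relatively open cone along each segment used. So the sliding preserves labels, and so does the homeomorphism (L2), for a triangulation of $K$ compatible with these cones.

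We get a label-preserving PL homeomorphism $N_{f_j}\to N_{f_{j-1}}$, which is the identity near $e$. On the parts labelled by $P_Y$ it is a $\Zbb$-homeomorphism if $K$ misses $D_Y$. Otherwise, it exhibits the first part as the result of inserting the load $g_j|_{D_Y}$ in the second. These loads form a splitting of $\ha a{L_YS}$. All the collars point into $F$, so one orientation of $D_Y$ makes all the sites orientation-preserving. Finally, the composite $N_g\to N_0$ preserves the strata. It also preserves the orientation of $\Omega$, since near $e$ it is the identification of the two copies of $F$.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $H=H(X)$ be a finitely presented cancellative hoop, fix a stratification of $X$, and let $u,v$ be units of $H$. The following are equivalent:
\begin{itemize}
\item[(i)] for every stratum $\Sigma$ and every $b\ge1$, the pairs $(H,u)$ and $(H,v)$ have the same number of discrete states of denominator $b$ in $\Sigma$;
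\item[(ii)] for some $k$, the units $u[k]$ and $v[k]$ are conjugate under an automorphism of $H[k]$ whose dual maps each $\Sigma\times\Rbb\p^k$ onto itself.
\end{itemize}
\end{theorem}
\begin{proof}
Condition (i) says that $E(\Sigma,u)=E(\Sigma,v)$ for every $\Sigma$. It follows from (ii), because $E(\Sigma\times\Rbb\p^k,u[k])=E(\Sigma,u)/(1-q)^k$.

Assume (i), and list the strata by nondecreasing dimension. The union $Y$ of $\set0$ and of an initial segment of the list is a subcone. We prove the following by induction on the length of the segment.
\begin{itemize}
\item[(A)] There are $S\in\Scal$, with unit $s$, and an integral homeomorphism $\varphi$ of $X\times S$ preserving each $\Sigma\times S$, such that $(v+s)\circ\varphi=u+s$ on $Y\times S$.
\end{itemize}
This is trivial for $Y=\set0$. For the inductive step, replace $X,u,v$ by the cone $X\times S$ and the units $u+s$ and $(v+s)\circ\varphi$ obtained so far; condition (i) still holds. We may thus assume that $u=v$ on $Y\setminus\Sigma$, where $\Sigma$ is the last stratum of $Y$. In particular, $E(Y,u)=E(Y,v)$.

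Choose a regular fan compatible with $u$, $v$ and the strata. Only the restriction of $v$ to $Y$ matters in (A), so for this step we may assume that $u=v$ at all vertices outside $\Sigma$. Let $w$ be the unit, linear on each cone, whose value at each vertex is the larger of those of $u$ and $v$. We can pass from $w$ to $u$, and from $w$ to $v$, by steps that lower the weight of one vertex of $\Sigma$ from some $a+1$ to $a$. Let $T\in\Scal$ have as factors all the lines $R_{1,a}$ needed for these steps. Lemma~\ref{weight} associates a hat to each step; let $\alpha$ and $\beta$ be the sums of the hats in the two sequences. All of these hats have the same dimension and, by~\eqref{eq4},
$$
\varepsilon(\alpha)=E(T)\bigl(E(Y,u)-E(Y,w)\bigr)=E(T)\bigl(E(Y,v)-E(Y,w)\bigr)=\varepsilon(\beta).
$$

Multiplying $T$ by an element of $\Scal$ multiplies $\alpha$, $\beta$ and their refinements by the same element. We do this three times. First, by Lemma~\ref{hats}, we arrange that $\alpha$ and $\beta$ have a common refinement $\gamma$. Second, we multiply by $R_{1,1}^3$; then $d\ge3$, and the orientations of the hats are irrelevant. Third, by Lemma~\ref{wedge}, we make the hats of $\gamma$ plain and secure the hypotheses of Lemma~\ref{weight} at every step. Now choose $\theta$ small enough for all the steps.

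Let $M_u,M_v,M_w$ be the structures given by $u,v,w$. By Lemmas~\ref{weight} and~\ref{action},
$$
M_u\sim M_w+\alpha\sim M_w+\gamma\sim M_w+\beta\sim M_v .
$$
So the sections of $X\times T$ given by $u$ and $v$ are related by a PL homeomorphism that preserves the strata and is a $\Zbb$-homeomorphism on the sections of $Y\times T$. Lemma~\ref{beynon} turns it into the map required by (A).

Finally, take $Y=X$ in (A). By~\eqref{eq1} we have $R_{a,b}\cdot R_{a+b}B_aB_b\simeq O_{a+b}$. Hence $SS'\simeq O_k$ for some weighted cone $S'$ and some $k$. The product of $\varphi$ with the identity of $S'$ is dual to an automorphism as in (ii).
\end{proof}

\begin{corollary}\label{stableiso}
Let $H,H'$ be finitely presented cancellative hoops with units $u,u'$. The following are equivalent:
\begin{itemize}
\item[(i)] for some $k$, the MV-algebras $\Gamma(H[k],u[k])$ and $\Gamma(H'[k],u'[k])$ are isomorphic;
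\item[(ii)] for some $l$, there is a PL homeomorphism between the spectra of $H[l]$ and $H'[l]$ under which corresponding intrinsic strata contain the same number of discrete states of each denominator, for $u[l]$ and $u'[l]$ respectively.
\end{itemize}
\end{corollary}
\begin{proof}
Clearly (i) implies (ii). Given (ii), Lemma~\ref{beynon} provides an isomorphism $H'[l]\to H[l]$ that induces the same bijection of strata. Apply Theorem~\ref{main} to $u[l]$ and the image of $u'[l]$.
\end{proof}

\section{Units in free hoops}

For a unit $u$ of $\Free_n$, with $n\ge1$, let
$$
F_u(q)=(1-q)^n\sum_{x\in\Zbb\p^n}q^{u(x)}.
$$
This rational function can be computed from any regular fan, and $F_{u[k]}=F_u$. We write $[m]_q=1+q+\cdots+q^{m-1}$.

\begin{theorem}\label{free}
\begin{itemize}
\item[(i)] Two units $u,v$ of $\Free_n$ are stably conjugate iff $F_u=F_v$.
\item[(ii)] A rational function equals $F_u$, for some unit of some $\Free_n$, iff it has the form
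$$
\frac{h(q)}{[m_1]_q\cdots[m_r]_q},
$$
where $h\in\Zbb[q]$, $h(0)=1$, and $h$ has no positive real root.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Necessity is clear. Let $X=\Rbb\p^n$, with interior $X^\circ$, and fix a regular fan. Summing over the relatively open cones gives $E(X)(q\m)=\sum_\sigma(-1)^{\dim\sigma}E(\sigma)(q)$. The sum of $(-1)^{\dim\sigma}$ over the cones that contain a given point is $(-1)^n$ on $X^\circ$, and is $0$ on the boundary. We thus have the Ehrhart--Macdonald reciprocity law
\begin{equation}\label{eq5}
E(X)(q\m)=(-1)^nE(X^\circ)(q).
\end{equation}
So $F_u$ determines the series of the interior and of the boundary. These are the intrinsic strata, except when $n=2$. In that case the series of the boundary determines the unordered pair of the weights at the endpoints, and we exchange the two generators if necessary. Now apply Theorem~\ref{main}.

(ii) By Lemma~\ref{wedge}, some $XB_{m_1}\cdots B_{m_r}$ is plain. Since $E(B_m)=[m]_q/(1-q)^{m-1}$, the function $h=F_u\prod_i[m_i]_q$ is an integer polynomial with $h(0)=1$, and $h(1)$ is the number of maximal cones in the plain fan. It is positive on $(0,1)$ by definition, and on $(1,\infty)$ by~\eqref{eq5}.

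Conversely, let $F$ have the stated form. The function $\log F(q)/\log(1+q)$ is bounded on $(0,\infty)$. Hence $F>(1+q)^{-j}$ on that interval, for some $j\ge1$. By P\'olya's theorem~\cite[\S2.24]{hlp}, a polynomial which is positive on $(0,\infty)$ has nonnegative coefficients once it is multiplied by a high power of $1+q$. So, after adding to the list $m_1,\ldots,m_r$ enough copies of $2$, and at least $j$ of them, we have
$$
\Pi F=\frac{\Pi}{(1+q)^j}+\sum_{1\le a\le t}c_aq^a,\qquad\text{where }\Pi=\prod_i[m_i]_q\text{ and }c_a\in\Zbb\p.
$$
Let $X=R_2^jB_{m_1}\cdots B_{m_r}O_l$, with $l$ so large that $n=\dim X>2t+3$. By~\eqref{eq1} this is a plain ball, and $(1-q)^nE(X)=\Pi/(1+q)^j$. We add the terms $q^a$ by inserting lenses.

Let $g$ be the first coordinate on $R_aB_aB_aO_{n-2a}$. This cone has dimension $n-1$, and the sum of $g(x)q^{u(x)}$ over its integer points is $q^a/(1-q)^n$. By~\eqref{eq1}, $g$ is the minimum of the first $a$ coordinates on $O_aB_aO_{n-2a}$. Hence it extends by zero to the plain ball $B_2^aB_aO_{n-2a}$. By Lemma~\ref{local}(ii), $g$ is a sum of functions supported in arbitrarily small boxes of the half-space $\Rbb\p\times\Rbb^{n-3}$.

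By the same lemma, $\abs X$ has a boundary chart in $\Rbb\p\times\Rbb^{n-2}$. Choose in it a boundary point whose last coordinate $\theta$ is irrational. As with slices, maps $(z,x)\mapsto(z+mx+m',x)$ embed in this chart the product of each small box with an interval around $\theta$; for the boxes that touch the boundary of the half-space, we leave the first coordinate unchanged. Insert all the pieces along disjoint subintervals, $c_a$ times for each $a$.

Inserting a function $g'$ adds $g'(x)$ integer points above each integer point $x$ of the cone over its domain, and by (L2) it does not change the PL type. We therefore obtain a ball $X'$ with $(1-q)^nE(X')=\Pi F$. The ball $X'R_{m_1}\cdots R_{m_r}$ gives, by Lemma~\ref{beynon}, a unit $u$ of a free hoop with $F_u=F$.
\end{proof}

In particular, a unit $u$ of $\Free_n$ is stably conjugate to the unit that yields the free MV-algebra on $n-1$ generators iff, for every $t\ge0$, the equation $u(x)=t$ has exactly $(t+1)^{n-1}$ solutions in $\Zbb\p^n$. This solves the stable version of the problem in~\cite[\S5]{panti07}.

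The \newword{lattice pyramid} over a polytope $P\subseteq\Rbb^n$ is the convex hull of $P\times\set0$ and $(0,\ldots,0,1)$.

\begin{corollary}\label{polytopes}
Two rational polytopes have the same Ehrhart quasipolynomial iff, for some $k$, their $k$-fold lattice pyramids are $\Zbb$-homeomorphic.
\end{corollary}
\begin{proof}
A rational polytope is the section of a ball $X$, its Ehrhart series is $E(X)$, and its $k$-fold pyramid is the section of $XO_k$. The series determines the dimension, so Lemma~\ref{beynon} and Theorem~\ref{free}(i) apply.
\end{proof}

Our results do not describe the orbits of units before stabilization, which by Example~\ref{example} carry further information. Also, the number $k$ of generators adjoined in the proof of Theorem~\ref{main} depends on the two units, and we do not know whether it can be bounded in terms of $H$ alone.

\end{document}
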